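\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Turning Allocations into Equilibria\\in Item Bidding Auctions with Submodular Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When items are sold in simultaneous second-price auctions to bidders with submodular valuations, every allocation can be converted into a pure Nash equilibrium without overbidding and without loss of welfare. An efficient conversion would turn every approximation algorithm for welfare into an algorithm that finds equally good equilibria. Dobzinski, Fu, and Kleinberg (SODA 2015) gave one for a constant number of bidders and one for budget-additive bidders. For the general case, only exponential and pseudo-polynomial upper bounds were known.

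We show that their theorem does not extend to the general case. With $m$ items, every deterministic conversion needs $2^{m^{\Omega(1)}}$ value queries, even if all values are integers with polynomially many bits.

We also improve on the pseudo-polynomial bound. For $n$ bidders with integer valuations and item values at most $V$, we give a deterministic conversion that runs in time $(nm/\epsilon)^{O(1/\epsilon)}V^{\epsilon}$ for every $\epsilon\in(0,1]$.
\end{abstract}

\section{Introduction}

A combinatorial auction divides $m$ items among $n$ bidders who have values for bundles of items. The usual objective is social welfare, the sum of the bidders' values for what they receive. For submodular valuations, a $1-1/e$ fraction of the optimal welfare can be obtained in polynomial time \cite{Vondrak}.

A simple way to run such an auction is to sell each item in its own second-price auction. Christodoulou, Kov\'acs, and Schapira \cite{CKS} proved that, with submodular bidders, pure equilibria without overbidding exist and achieve at least half of the optimal welfare. They showed that the greedy algorithm finds one, and they asked whether better equilibria can be found efficiently.

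Dobzinski, Fu, and Kleinberg \cite{DFK} proposed a general approach to this question. First compute a good allocation, ignoring incentives. Then convert it into an equilibrium with at least the same welfare. They implemented the second step with polynomially many value queries for a constant number of bidders and for budget-additive bidders. This left open whether the same is possible for any number of submodular bidders. We show that for deterministic algorithms it is not.

\subsection{The Setting}

There are $n\ge2$ bidders and a set $M=\{1,\dots,m\}$ of items. Bidder $i$ has a monotone submodular valuation $v_i\colon 2^M\to\mathbb Z_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(j\mid S)=v_i(S\cup\{j\})-v_i(S)$, and we let $V\ge4$ be an upper bound on the values of single items. For a vector $p$ we write $p(T)=\sum_{j\in T}p_j$. An \emph{allocation} is a partition $(S_1,\dots,S_n)$ of $M$, and its \emph{welfare} is $\sum_i v_i(S_i)$.

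Each bidder $i$ submits a vector $b_i$ of non-negative bids. Every item goes to a highest bidder, under a fixed tie-breaking rule, at the second-highest bid. Utility is value minus payment. As in \cite{CKS,DFK}, an \emph{equilibrium} is a pure Nash equilibrium in which $b_i(T)\le v_i(T)$ for all $i$ and all $T\subseteq M$.\footnote{It makes no difference whether deviations must satisfy this condition too. A bidder can win an inclusion-minimal utility-maximizing set by bidding his marginal values along any order of that set.}

A \emph{conversion algorithm} is given an allocation and may ask \emph{value queries}, each of which returns one number $v_i(S)$. It must output an equilibrium whose welfare is at least that of the given allocation.

\subsection{Obstacles to Equilibrium}

Moving single items for as long as this increases the welfare is a valid conversion, but it does more than is needed.

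\begin{example}[Deterring Competitors]
Bidder 1 holds two items and has value $10$ for every non-empty set. Bidder 2 wants only the first item and bidder 3 only the second, each at value $4$. Giving away either item increases the welfare. Nevertheless, it is an equilibrium for bidder 1 to bid $5$ on both items and for the others to bid zero.
\end{example}

\begin{example}[Joint Competition]
Now let the two competitors have values $2$ and $9$. Bidder 1 can afford to defend either item, but not both.
\end{example}

The following definition describes what goes wrong in the second example.

\begin{definition}
Given an allocation, the \emph{offer} for item $j$ is $q_j=\max_{i\,:\,j\notin S_i}v_i(j\mid S_i)$. A set $T\subseteq S_i$ is \emph{blocking} if $q(T)>v_i(T)$.
\end{definition}

An algorithm that meets a blocking set can choose which of its items to give away. Both of our results turn on this choice.

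\subsection{Our Results}

The previous conversions for the general case \cite{DFK} take either pseudo-polynomial time or up to $\binom{m+n-1}{n-1}$ steps. Our first result makes the dependence on $V$ smaller than any power.

\begin{mainresult}
There is a deterministic conversion algorithm with running time
\[
\mathrm{poly}(n,m,\log V)\cdot\exp\Big(O\big(\sqrt{\log V\cdot\log(nm\log V)}\big)\Big).
\]
\end{mainresult}

Applied to the output of Vondr\'ak's algorithm \cite{Vondrak}, it finds an exact equilibrium with a $1-1/e$ fraction of the optimal welfare in expectation. Our second result shows that a factor of the form $\exp((\log V)^{\Omega(1)})$ cannot be avoided.

\begin{mainresult}
Every deterministic conversion algorithm needs $2^{m^{\Omega(1)}}$ value queries in the worst case, even when $n\le m$ and $\log V\le\mathrm{poly}(m)$.
\end{mainresult}

The bound is unconditional, and it does not assume that the algorithm proceeds by local moves. In particular, no deterministic implementation of the iterative stealing procedure of \cite{DFK} gets by with polynomially many value queries.

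\subsection{Related Work}

The equilibrium computed in \cite{CKS} comes from the greedy algorithm of Lehmann et al.~\cite{LLN}, which may process the items in any order. A random order gives more than half of the optimal welfare \cite{KMZ}, with a guarantee of $0.5096$ due to Buchbinder et al.~\cite{BFFG}. Anshelevich and Sekar \cite{AS} reach $1-1/e$ in polynomial time for $(1+\epsilon)$-approximate equilibria. We consider exact equilibria.

Closest to our work is that of Dobzinski et al.~\cite{DFK}. Our algorithm builds on their procedure, in which a bidder takes an item whenever his marginal value exceeds its price. The new ingredient is a step that sells an item slightly \emph{below} its price. They also proved exponential lower bounds for finding any equilibrium with subadditive bidders, and for a restricted class of algorithms with XOS bidders. No bound of that kind holds for submodular bidders, since the greedy algorithm finds an equilibrium.

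Finding an allocation that no single-item move improves takes exponentially many queries \cite{BDO} and exponential communication \cite{BDN}, already for two submodular bidders. These bounds do not carry over to conversion, which is easy for any constant number of bidders. We share with these works the idea of hiding a long path, which goes back to Aldous \cite{Aldous}. The idea of letting large improvements reset small ones is familiar from congestion games, for example from Skopalik and V\"ocking \cite{SV}.

\section{Equilibria and Blocking Sets}

We first remove the bids from the problem. The argument is standard and close to those in \cite{FKL,DFK}. We use the fact that a submodular function given by an oracle can be minimized in polynomial time \cite{IFF}. In particular, a blocking set can be found efficiently if one exists.

\begin{proposition}\label{prop:char}
The allocation of an equilibrium has no blocking set. Conversely, from an allocation without blocking sets one can compute in polynomial time an equilibrium with at least the same welfare.
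\end{proposition}

\begin{proof}
In an equilibrium the winner of $j$ bids at least $q_j$, as otherwise the bidder who makes this offer would gain by outbidding him. So $q(T)\le b_i(T)\le v_i(T)$ for all $T\subseteq S_i$.

For the converse, let bidder $i$ bid $q_j$ on each $j\in S_i$ and zero elsewhere. Raise his bids on $S_i$ one after the other, as far as the constraints $b_i(T)\le v_i(T)$ for $T\subseteq S_i$ permit. Every item of $S_i$ then lies in a tight set. By submodularity, unions of tight sets are tight, so $b_i(S_i)=v_i(S_i)$. Bidder $i$ wins all items on which his bid is positive and pays nothing. Hence his value and his utility are at least $v_i(S_i)$. A deviation that wins $X$ yields at most $v_i(S_i\cup X)-q(X\setminus S_i)\le v_i(S_i)$.
\end{proof}

\section{A Faster Conversion}

This section establishes our first main result, in the following parametrized form.

\begin{theorem}\label{thm:upper}
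For every integer $t\ge1$ there is a deterministic conversion algorithm that makes at most $(4tnm)^{t+2}(V+1)^{1/t}$ iterations, each taking time $\mathrm{poly}(n,m,t,\log V)$.
\end{theorem}

Taking $t=\lceil1/\epsilon\rceil$ gives the bound in the abstract. Taking $t=\lceil\sqrt{\log V/\log(nm\log V)}\,\rceil$ gives Main Result 1.

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\delta=(4tnm)^{-t}$. We maintain an allocation and integer prices $p\ge0$ such that
\begin{equation}\label{eq:slack}
\sigma_i(U):=v_i(U)-p(U)\ge0\qquad\text{for all $i$ and all }U\subseteq S_i.
\end{equation}
Initially the prices are marginal values along some order of each bundle, so $p(M)$ equals the given welfare. To \emph{sell} item $h$ means to give it to a bidder who offers $q_h$ and to set $p_h=q_h$. By submodularity, this preserves \eqref{eq:slack}.

While there is a blocking set $T\subseteq S_i$, pick $j\in T$ with the largest $\sigma_i(\{j\})$, put $D=\sigma_i(\{j\})+1$, and do the following.
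\begin{enumerate}
\item[(a)] If some $h\in T$ has $q_h-p_h\ge\delta D/m$, sell $h$.
\item[(b)] Otherwise, pick $h\in T\setminus\{j\}$ that maximizes $\mu_h=\min\{\sigma_i(U): j\in U\subseteq S_i\setminus\{h\}\}$. Sell $h$ and raise $p_j$ by $\mu_h$.
\end{enumerate}
Step (b) preserves \eqref{eq:slack} by the definition of $\mu_h$. It may lower the price of $h$, but it raises the price of $j$ by much more.

\begin{lemma}\label{lem:sale}
In step (b) we have $T\ne\{j\}$, $\mu_h\ge D/(2m)$, and $p_h-q_h<\delta D$.
\end{lemma}

\begin{proof}
Since $T$ is blocking and (a) does not apply, $0\le\sigma_i(T)<q(T)-p(T)<\delta D$. For the same reasons $p_h-q_h<\delta D$ for every $h\in T$. Integrality gives $\delta D>1$, so $\sigma_i(\{j\})=D-1>3D/4$.

On subsets of $S_i$ the function $\sigma_i$ is non-negative and submodular, so $\sigma_i(U\cap U')\le\sigma_i(U)+\sigma_i(U')$. Let $U_h$ attain $\mu_h$. The intersection of $T$ with all the sets $U_h$ is $\{j\}$. Therefore
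\[
\frac{3D}4<\sigma_i(T)+\sum_{h\in T\setminus\{j\}}\mu_h\le\frac D4+\sum_{h\in T\setminus\{j\}}\mu_h.
\]
So the sum is not empty, and its largest term is at least $D/(2m)$.
\end{proof}

A concave potential turns this imbalance into progress.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:sale}, every iteration increases $p(M)$. By \eqref{eq:slack}, the welfare is always at least $p(M)$. So when the loop stops, Proposition \ref{prop:char} gives the required equilibrium. To count the iterations, let
\[
\Phi=\sum_{i,j}\big(\max\{0,\,v_i(\{j\})-p_j+1\}\big)^{1/t},\qquad 0\le\Phi\le nm(V+1)^{1/t}.
\]
In step (a) no term increases. The base of the term $(i,h)$ lies in $[1,D]$, and it either drops to zero or drops by at least $\delta D/m$. By concavity, $\Phi$ decreases by at least $\delta/(tm)$.

In step (b) the term $(i,j)$ decreases by at least $D^{1/t}/(2tm)$. Only the $n$ terms of item $h$ can increase, in total by at most $n(\delta D)^{1/t}=D^{1/t}/(4tm)$. So $\Phi$ again decreases by at least $\delta/(tm)$. There are thus at most $tnm^2(V+1)^{1/t}/\delta$ iterations.
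\end{proof}

\section{Lower Bound for Deterministic Conversions}

We turn to our second main result.

\begin{theorem}\label{thm:lower}
For every sufficiently large integer $L$ there are $n\le m\le\mathrm{poly}(L)$ with the following property. Every deterministic conversion algorithm asks more than $2^{L/2}$ value queries on some instance with $n$ bidders, $m$ items, and $\log V=O(mL)$.
\end{theorem}

In our instances every item has a route, which is a list of bidders who value it more and more. Moving items forward along their routes can go on for only polynomially many steps. We therefore build \emph{clocks}. A clock keeps producing blocking sets for an exponentially long time, unless the algorithm sends one of its items back to the start of its route. The returned items are used to build further clocks, and this recycling also lasts exponentially long. Finally, the bidders pass random sets of items, called \emph{keys}, around a ring. The keys prevent the algorithm from skipping ahead and from combining bundles that belong to different times.

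\subsection{Costs and Clocks}

It is convenient to describe valuations by costs. Put $\Lambda=n2^{L+1}$ and $\Gamma=\Lambda^{m+4}$. The \emph{route} of item $j$ gives each bidder $i$ a rank in $\{1,\dots,n\}$, with ties permitted. The \emph{base cost} is $u_i(j)=(n-\mathrm{rank}_j(i))\,2^L\Lambda^j$. Each bidder also has \emph{hyperedges}. A hyperedge is a set of items with a distinguished member $j$, its \emph{reader}, and a positive integer weight below $2^L\Lambda^j$. Finally, each bidder has a non-empty, downward-closed family of \emph{admissible} sets. Let
\begin{equation}\label{eq:val}
f_i(S)=\begin{cases}u_i(S)+\text{weight of $i$'s hyperedges inside $S$}&\text{if $S$ is admissible for $i$,}\\ \Gamma2^{|S|}&\text{otherwise,}\end{cases}
\end{equation}
and let $v_i(S)=\Gamma2^m|S|-f_i(S)$. We will have $m=\mathrm{poly}(L)$ and at most $m4^L$ hyperedges. So for large $L$, the total cost of disjoint admissible bundles is less than $\Gamma$.

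\begin{lemma}\label{lem:cost}
Each $v_i$ is monotone and submodular. An allocation whose bundles are all admissible has higher welfare than any allocation with an inadmissible bundle.
\end{lemma}

\begin{proof}
Monotonicity follows from $0\le f_i\le\Gamma2^m$. For submodularity we need
\[
f_i(S\cup\{j,h\})+f_i(S)\ge f_i(S\cup\{j\})+f_i(S\cup\{h\})
\]
for distinct $j,h\notin S$. If $S\cup\{j,h\}$ is admissible, then all four sets are, and the inequality holds for each hyperedge separately. Otherwise the first term is at least twice each term on the right. The last claim holds because an inadmissible bundle costs at least $\Gamma$.
\end{proof}

A set $T\subseteq S_i$ is blocking exactly if the cheapest marginal costs of its items at other bidders add up to less than $f_i(T)$. We say that item $j$ \emph{can advance} to a bidder if he has a larger rank than its holder, his bundle is admissible with $j$ added, and $j$ completes either no hyperedge there or just one, of which it is the reader. In that case $\{j\}$ is blocking.

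\begin{definition}
Let $b=3L$, $r=160L(L+1)$, and $d=2rb$. A \emph{clock} consists of $d$ items and three bidders $A,B,P$. On the routes of these items $P$ comes first, and $A$ and $B$ are tied.
\begin{enumerate}
\item \emph{Switches.} The items form $r$ \emph{switches}, each with two \emph{halves} of $b$ items. There are $160L$ switches on each of the levels $0,\dots,L$. Items on higher levels have larger numbers.
\item \emph{Schedule.} At any time, the schedule places one half of each switch with $A$ and the other with $B$. A \emph{flip} exchanges them. Let $t_\ell=2^{L-\ell}$. For each $a\in\{0,\dots,15\}$, exactly $10L$ switches of level $\ell$ are \emph{due} to flip at the times $(a+16\mathbb Z)t_\ell$. The directions of the flips are fixed in advance. Each flip is delayed by an independent uniform amount in $(0,2)$.
\item \emph{Hyperedges.} A \emph{stay} of an item is the period between two consecutive flips of its switch. If these are due at $\tau$ and $\tau+16t_\ell$, the stay has \emph{window} $[\tau,\tau+16t_\ell+2]$ and \emph{core} $[\tau+2,\tau+16t_\ell]$. For each item $j$ of level at least 1, number the stays whose windows meet $[2,2^L]$ by $\nu=1,2,\dots$. The bidder hosting stay $\nu$ gets a hyperedge of weight $(2^L-\nu)\Lambda^j$. It consists of the reader $j$ and all items of lower levels that have a stay with the same bidder whose core contains the window of stay $\nu$.
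\end{enumerate}
\end{definition}

The hyperedges do not depend on the delays. Each contains a half of level 0 and so has more than $b$ items. Indeed, its window has length at most $8t_0+2$, while at each of $A$ and $B$ a core of length $16t_0-2$ begins every $t_0$ time units. The next lemma shows that a hyperedge identifies its window.

\begin{lemma}\label{lem:window}
Suppose that at time $t\in[2,2^L]$ the schedule places all items of a hyperedge with its bidder, where an item that flips at $t$ counts as being with both bidders. Then $t$ lies in the window $I$ of that hyperedge.
\end{lemma}

\begin{proof}
Otherwise $t$ lies in the window of another stay of the reader with the same bidder. Let the reader have level $\ell$, and let $G$ be the distance from $t$ to $I$. Then $14t_\ell\le16t_\ell-2\le G<2^L$, and $I$ has length at most $G+4$. Choose $\ell'$ with $G/4\le t_{\ell'}<G/2$. Then $\ell'<\ell$.

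Since $t_{\ell'}\le G-2$, some switch of level $\ell'$ is due at a time $\tau$ such that $[\tau,\tau+2]$ lies between $t$ and $I$. Its other due times are at least $4G$ away from $\tau$. So $I$ lies in the core of a stay of each of its halves, and one half belongs to the hyperedge. The switch flips exactly once between $I$ and $t$. At time $t$ this half is therefore with the other bidder only, a contradiction.
\end{proof}

Number the flips in $[2,2^L]$ by $s=1,2,\dots$ in order of time. None of them is on level 0. Let $x_s$ be the set placed with $A$ after $s$ flips, and let $y_s$ be the complement of $x_{s-1}\cap x_s$ in the clock. The sets $x_s$ are the \emph{frames} of $A$, and each has $r$ halves. The sets $y_s$ are the frames of $B$, and each has $r+1$ halves.

An item is \emph{read} in a frame if it is a member, other than the reader, of one of that bidder's hyperedges inside the frame. Lemma \ref{lem:window} has two consequences. The items moved by flip $s$ are not read in $x_{s-1}$, $x_s$, or $y_s$. Also, an item is the reader of at most one hyperedge inside any frame.

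Each clock will have a \emph{release time}, which starts at 5 and grows in increments of 3. If flip $s$ happens by the release time, then $x_{s-1}$, $x_s$, and $y_s$ are \emph{released}. Each increment releases at least one new flip.

A subset of the clock is \emph{sparse} if it meets at most $r-2$ halves. It is \emph{allowed} for $A$ or $B$ if it is sparse or lies in a released frame of that bidder. It is allowed for $P$ if it has at most one item. A set allowed for $A$ or $B$ \emph{certifies} an item $h$ of the clock if it does not contain $h$ and either is sparse or lies in a released frame in which $h$ is read. Being allowed and certifying $h$ both pass to subsets.

\begin{lemma}\label{lem:clock}
Suppose that an allocation divides a clock among $A,B,P$ into allowed parts.
\begin{enumerate}
\item[(a)] If the part of $A$ or $B$ certifies $h$, then $P$ holds $h$, and the other of the two parts certifies nothing.
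\item[(b)] Suppose that neither part certifies anything, and release one more flip. Assume that whenever adding an item of the clock keeps a part allowed, the bundle stays admissible and only hyperedges of this clock are completed. Then there is a blocking set.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ holds at most one item, the parts of $A$ and $B$ together meet all $2r$ halves. So neither is sparse, and any frames $x$ and $y_s$ that contain them cover the clock. Then $x\supseteq x_{s-1}\cap x_s$, which forces $x\in\{x_{s-1},x_s\}$. Hence $x\cap y_s$ is a half moved by flip $s$, and its items are read in neither frame.

For (a), use the frame that witnesses the certificate. Since $h$ is read in it, $h$ is not in the other frame, so $P$ holds $h$. If both parts had certificates, they would certify the same item, and it would be read in both frames. This is impossible.

For (b), suppose first that $P$ holds an item $h$. It lies in one of the two frames, and it is not read there because it is not certified. So $h$ can advance.

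Now suppose that $P$ holds nothing. If the part of $A$ equals $x_s$, replace $s$ by $s+1$. Then either $A$ holds an item $j\in x_{s-1}\setminus x_s$, or his part lies in $x_s$ and $B$ holds an item $j\in x_s\setminus x_{s-1}$. In both cases the other bidder's part, with $j$ added, lies in his frame $y_s$ or $x_s$.

Let $T$ be the hyperedge for the stay of $j$ that ends with flip $s$, and let $w$ be its weight. Its other items are not moved by flip $s$, so they lie only in the frame of $j$'s holder. He therefore holds all of $T$, and $T$ costs him at least $u_A(j)+w$. The marginal cost of $j$ at the other bidder is at most $u_A(j)+w-\Lambda^j$. Each other item of $T$ can be added to $P$ at its base cost. These costs sum to at most $\sum_{h<j}n2^L\Lambda^h<\Lambda^j$. So $T$ is blocking.
\end{proof}

\subsection{The Hard Instances}

The instance is built by a randomized adversary while it answers the queries. It uses the following parameters, all polynomial in $L$:
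\begin{gather*}
K=2dL+2,\qquad n=12K-3,\qquad R=L+4,\qquad \rho=3Ln,\qquad \kappa=(n+1)\rho,\\
g=4Rn\kappa,\qquad z=(2g-1)d,\qquad \Delta=(K+1)z+(n+5)g,\qquad \theta=(2d)^{24}(3n\Delta)^2.
\end{gather*}

\paragraph{Bidders and Items}
The bidders form a ring, with indices taken modulo $n$. Bidder 1 is the \emph{hub}. The others form four consecutive \emph{plants}. Each plant consists, in this order, of \emph{stores} $Q_1,\dots,Q_K$, \emph{clock bidders} $A_e,B_e$ for $1\le e<K$, and a \emph{depot} $P$.

There are four types of items. The route of an item of type $c$ begins with the depot of plant $c$. It continues with all bidders outside plant $c$, in the order $n,n-1,\dots,1$ if $c=3$ and in the order $1,n,n-1,\dots,2$ otherwise. It ends with $Q_1,\{A_1,B_1\},Q_2,\dots,Q_K$ of plant $c$.

Bidder $i+1$ keeps a \emph{key stock} for bidder $i$. It has type 3 if $i$ or $i+1$ belongs to plant 1, and type 1 otherwise. Thus a key moves forward on its route when it passes from $i+1$ to $i$. The hub also keeps two \emph{code stocks}, of types 2 and 4.

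Let $\theta_{ic}=\theta$ if bidder $i$ keeps a stock of type $c$ or is a store of plant $c$, and let $\theta_{ic}=0$ otherwise. At the outset bidder $i$ has $\theta_{ic}$ items of type $c$. In addition, the depot of plant $c$ has $2g$ items of type $c$, and its first store has another $Kz+2g$. This defines $m$.

\paragraph{Episodes}
The adversary grows a rooted tree of \emph{episodes}. Along each path from the root, the episodes serve the plants $1,2,3,4,1,\dots$ in turn. An episode is a plan of transfers in $R$ rounds of $n$ steps. The root starts from the bundles just described. In step $k$, only bidder $k\bmod n$ receives items, and we call it a step of that bidder. An episode that serves plant $c$ is created as follows.
\begin{enumerate}
\item From each key stock, draw $R$ disjoint sets of $\kappa$ items uniformly at random, one for each round. This gives a \emph{key set} $X_k$ for each step $k$, which the bidder of that step receives.
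\item Take the first store $Q_e$ of the plant that has at least $\theta+z$ items of type $c$. Draw a \emph{batch} $Z$ of $z$ of these items uniformly at random. Arrange it into $2g-1$ clocks with bidders $A_e,B_e,P$, draw their delays, and add their hyperedges. In round $\ell+3$, bidders $A_e$ and $B_e$ receive the items of level $\ell$ that the schedules place with them at time 2.
\item A \emph{report} is a pair $\omega=(W,H)$, where $W\in\{A_e,B_e\}$ and $H$ consists of $g$ items from distinct clocks. For every report, draw an independent, uniformly random \emph{code} $Y(\omega)$ of $g/4$ items from a code stock as it stands at the end of the episode. Use type 4 if $c=2$, and type 2 otherwise.
\end{enumerate}
Each report $\omega=(W,H)$ can give rise to one child. The child starts from the parent's final planned bundles, with $Y(\omega)$ moved to $W$ and with $Z$ removed from all bundles. Round 2 of every episode restores the supplies by the following transfers.
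\begin{itemize}
\item The depot of the parent's plant receives $H$, and the store $Q_{e+1}$ of that plant receives $Z\setminus H$. Here $Z$ and $e$ belong to the parent.
\item The parent's keys and the code $Y(\omega)$ go to the first stores of their types.
\item From each depot, exactly $g/4$ of the items of its own type that it had at the start are taken. They replace those keys and code items in the stocks, and the rest go to the first store.
\end{itemize}
In the root there is nothing to collect or replace, so all $g/4$ items go to the first store. Apart from the return of $H$, every transfer moves items forward on their routes.

\paragraph{Admissible Sets}
Each step \emph{declares} some sets for its bidder $i$. Let $F$ be his planned bundle right after the step. Normally the step declares only $F$. There are two \emph{special} cases. In both, $Z$ is the batch of an episode, $i$ is one of its bidders $A_e,B_e,P$, and $U$ ranges over the subsets of $Z$ whose part in each clock is allowed for $i$.
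\begin{itemize}
\item In the last round of the episode, the step declares all sets $(F\setminus Z)\cup U$. For $i\ne P$ and each report $(i,H)$, it also declares the sets $(F\setminus Z)\cup U\cup Y(i,H)$ in which the parts of $U$ certify all items of $H$.
\item In the first round of the child for $(W,H)$, the step declares the sets $F\cup U$. For $i=W$, the parts of $U$ must certify all items of $H$. For the other clock bidder, $U$ must avoid $H$.
\end{itemize}
The \emph{hull} of a step is $F\cup Z$ in the special cases and $F$ otherwise. So a declared set lies in the hull, except possibly for a code.

A set is \emph{light} for $i$ if it has at most $\theta_{ic}+\Delta$ items of every type $c$, and fewer than $\theta_{ic}-n\Delta$ items of some type $c$. The admissible sets of $i$ are the light sets and the subsets of the sets declared for him.

\paragraph{Answering Queries}
The adversary creates the root and hands the algorithm the planned allocation after step $n$. All its bundles are admissible. A set $S$ \emph{calls} a report if it is disjoint from the report's code and misses at most $3n\Delta$ items of the stock from which that code was drawn. A query $v_i(S)$ is handled in three stages.
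\begin{enumerate}
\item If $i$ is the hub, create the missing children for all reports that existed before the query and are called by $S$.
\item Increment all release times.
\item Answer according to \eqref{eq:val}, with the current admissible sets and hyperedges.
\end{enumerate}
The adversary handles at most $2^{L/2}+n$ queries, so release times stay below $2^L-3$. It gives up if it needs more than $2^L$ episodes.

\subsection{Proof of Theorem \ref{thm:lower}}

We first check that the plan never runs out of items (Lemma \ref{lem:supply}) and that the adversary never contradicts itself (Lemmas \ref{lem:random} and \ref{lem:consistent}). We then show that admissible bundles partition the items only if they come from consecutive steps (Lemma \ref{lem:rigid}). Finally, we find a blocking set in every such partition that has been queried (Lemma \ref{lem:blocked}).

\begin{lemma}\label{lem:supply}
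Every episode can be created, with $e<K$. Every hull and every declared set of bidder $i$ has at most $\theta_{ic}+\Delta$ items of type $c$.
\end{lemma}

\begin{proof}
An episode uses $Rn\kappa=g/4$ keys and one code of size $g/4$, and these are replaced in the next episode. So stocks always have between $\theta-g/2$ and $\theta$ items. A depot loses $g/4$ items of its type in each episode and gains $g$ in every fourth. So it starts each episode with between $g$ and $3g$ of them.

When an episode that serves plant $c$ starts, the previous batch of that plant has been collected. At most $4g$ items of type $c$ are then outside the stocks and the plant's stores. These stores thus hold at least $K(\theta+z)$ such items, and one of them holds at least $\theta+z$.

Suppose that on some path a batch is drawn from $Q_K$ for the first time. Let $N_e$ be the number of batches drawn from $Q_e$ of this plant on the path, so $N_K=1$. Store $Q_{e+1}$ starts with $\theta$ items of type $c$ and never has fewer. Its only supply is $z-g$ items for each batch drawn from $Q_e$. Hence $N_{e+1}z\le N_e(z-g)$. As $g/z>1/(2d)$, we get $N_1\ge\exp((K-1)/(2d))>2^L$, which is impossible.

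Every planned bundle has at least $\theta_{ic}-g$ items of type $c$, and therefore at most $\theta_{ic}+Kz+(n+3)g$. A batch and a code add at most $z+g$.
\end{proof}

The next lemma lists what we need from the random choices. Its proof, by union bounds, is in Appendix \ref{app:random}. ``Earlier'' refers to the order in which episodes are created and queries are posed. A query is earlier than the episodes created while handling it.

\begin{lemma}\label{lem:random}
Against any deterministic algorithm, with probability $1-o(1)$ the adversary does not give up and the following hold.
\begin{enumerate}
\item[(R1)] Let $X$ be a key set, drawn from the stock $C$. Let $E$ be a union of at most $n$ hulls of earlier episodes, a key set of an earlier episode, or the complement of an earlier query. If $|E\cap C|\le3n\Delta$, then $|E\cap X|<\rho$.
\item[(R2)] A batch shares fewer than $b$ items with each earlier batch, and with each earlier query that has at most $\Delta$ items of the batch's type.
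\item[(R3)] The codes of an episode are distinct. No query calls a report of a later episode.
\item[(R4)] Consider a query and a clock that exists when it is answered. If the query's part in the clock is not sparse, then it lies in no frame that is released only after the answer.
\end{enumerate}
\end{lemma}

Fix an outcome with these properties. By (R3), whenever a query to the hub calls a report, the corresponding child exists by the time the query is answered.

\begin{lemma}\label{lem:consistent}
Every answer remains correct when further episodes are created and further frames are released.
\end{lemma}

\begin{proof}
An admissible set stays admissible. If its bidder is a clock bidder of plant $c$, it has at most $\Delta$ items of type $c$. So by (R2), a queried admissible set contains no hyperedge that is added later, and its cost does not change.

Suppose that a query $S$ to bidder $i$ was inadmissible when answered, but later lies in a set declared by step $k$ of an episode $\beta$. Since $S$ is not light, Lemma \ref{lem:supply} shows that it has at least $\theta_{ic}-n\Delta$ items of each type $c$. If $\beta$ existed when $S$ was answered, the change must be due to a newly released frame. This contradicts (R4). So $\beta$ was created after the answer.

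If $k=1$, then $i$ is the hub and $S$ calls the report that gives rise to $\beta$. Then $\beta$ would have existed at the time of the answer. If $k\ge2$, let $C$ be the key stock that $i$ keeps at the start of $\beta$. The declared set contains all but $g$ items of $C$, and it has at most $\theta+\Delta$ items of that type. So $|C\setminus S|\le(n+1)\Delta+g\le3n\Delta$. But the declared set is disjoint from $X_{k-1}$, and hence so is $S$. This contradicts (R1).
\end{proof}

The following lemma is the reason for having keys. We write $(\beta,k)$ for step $k$ of episode $\beta$.

\begin{lemma}\label{lem:rigid}
Let $(S_1,\dots,S_n)$ be an allocation with admissible bundles. Then no bundle is light. If for each $i$ we choose a step of $i$ that declares a superset of $S_i$, then the chosen steps are $n$ consecutive steps on a path of the tree.
\end{lemma}

\begin{proof}
If some bundle were light because of type $c$, all bundles together would have fewer than $\sum_i\theta_{ic}$ items of that type. They would not cover $M$.

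Call a step \emph{initial} if it is in the first round of an episode other than the root. Its \emph{predecessor} is the last step of the same bidder in the parent. On the key types 1 and 3, the hull of an initial step is contained in the union of its key set and the hull of its predecessor.

Let $\beta$ be the latest episode that contains either a chosen step that is not initial or the predecessor of a chosen initial step. All chosen steps in episodes later than $\beta$ are initial. Replace them by their predecessors, keep the other chosen steps, and call the resulting $n$ steps the \emph{reference steps}. They lie in $\beta$ or in earlier episodes. Their hulls cover all items of the key types, except for items in the at most $n$ key sets of the replaced steps.

We claim that if $(\beta,k')$ with $k'\ge2$ is a reference step, then the bidder of step $k'-1$ has a reference step $(\beta,k'')$ with $k''\ge k'-1$. Suppose not. Then $X=X_{k'-1}$ is disjoint from all reference hulls in $\beta$. Let $C$ be the stock from which $X$ was drawn, and let $E$ be the union of the reference hulls in earlier episodes.

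Count only items of the type of $X$. By Lemma \ref{lem:supply}, the sizes of the reference hulls add up to at most $n\Delta$ more than the number of these items. At most $n\kappa$ of the items are uncovered. So $E$ shares at most $n\Delta+n\kappa$ of them with the hull of $(\beta,k')$. That hull contains all but $g$ items of $C$, and hence $|E\cap C|\le3n\Delta$. By (R1), $E$ contains fewer than $\rho$ items of $X$, and so does the key set of each replaced step. As $|X|=(n+1)\rho$, some item of $X$ is in no bundle. This proves the claim.

Let $k$ be the largest index of a reference step in $\beta$. If $\beta$ is not the root, then $k>n$ by the choice of $\beta$. If it is the root, then it contains all reference steps, so $k\ge n$. Applying the claim repeatedly shows that the reference steps are $(\beta,k-n+1),\dots,(\beta,k)$. If no step was replaced, we are done.

Otherwise let $(\beta',k')$ be a replaced step. Then $\beta'$ is a child of $\beta$, and the reference steps lie in the last two rounds of $\beta$. Consider the step just before it on its path, which is $(\beta',k'-1)$ if $k'\ge2$ and $(\beta,Rn)$ if $k'=1$. Let $X$ be the key set of that step. Bidder $k'$ holds no item of $X$. In the plan, $X$ is in his stock from the end of round 2 of $\beta$ until that step. So $X$ meets no reference hull of another bidder, except that of $(\beta,Rn)$ when $k'=1$. Every other key set contains fewer than $\rho$ items of $X$.

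Since $X$ is covered, $(\beta',k'-1)$ must be a chosen step if $k'\ge2$, and $(\beta,Rn)$ must be a reference step if $k'=1$. By induction, all of $(\beta',1),\dots,(\beta',k')$ are chosen, and $k=Rn$. The hub has only one chosen step, so $\beta'$ is the same for all replaced steps. Hence the chosen steps are consecutive.
\end{proof}

\begin{lemma}\label{lem:blocked}
Suppose that all bundles of an allocation have been queried and found admissible. After one more increment of the release times, the allocation has a blocking set.
\end{lemma}

\begin{proof}
Before the increment, choose a declared superset of each bundle. By Lemma \ref{lem:rigid}, their steps are consecutive. We begin with two observations.

First, in a set declared for a clock bidder, all items of his plant's type come from one batch. By (R2), the set contains no hyperedge of another batch. Items of other types lie in none of his hyperedges.

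Second, suppose that all chosen steps lie in the last round of an episode or in the first round of its child. Then the batch of that episode is divided among its three bidders into allowed parts. There are $2g-1$ clocks, so by Lemma \ref{lem:clock}(a) at most one of the two clock bidders certifies $g$ items. In particular, at most one of their chosen sets includes a code.

\medskip\noindent\emph{Case 1: The last chosen step does not end its episode.} Let $i$ be the bidder of the next step. His chosen step is the first of the $n$ steps.

Suppose that $S_i$ contains an item $j$ that a later chosen step gives to a bidder $i'$. Then $j$ lies in the set chosen for $i'$. Moreover, $i'$ comes after $i$ on the route of $j$. The only possible exception would be the return of a set $H$ to its depot, but the clock bidders' first-round sets avoid $H$. If $j$ is given to $i'$ as part of a new clock, then the set of $i'$ contains no item of a higher level, so $j$ can complete only a hyperedge of which it is the reader. Hence $j$ can advance.

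Suppose that there is no such item. We show that $S_i$ lies in a set declared by the next step. If the chosen step of $i$ is not special, then $S_i$ lies in his next planned bundle, which is contained in a declared set. If it is a special first-round step, then the store that collects $Z\setminus H$ has already done so, because stores come first in their plant. So $S_i\cap Z$ is empty, or $i$ is the depot and $S_i\cap Z\subseteq H$. Again $S_i$ lies in the next planned bundle.

It remains to consider a special last-round step. Then the hub's chosen step is the first step of the child for some report $(W,H)$. The hub holds no item of $Y(W,H)$, so the chosen sets of the two clock bidders must cover this code. By the second observation and (R3), the set of $W$ includes exactly this code, and the other set includes none. So $W$ certifies $H$, and the depot holds $H$ by Lemma \ref{lem:clock}(a). These are the conditions under which $S_i$ lies in a set declared by the next step.

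The keys of the next step lie in no chosen set other than that of bidder $i+1$, so he holds them. Each of them can advance to $i$.

\medskip\noindent\emph{Case 2: The chosen steps form the last round of an episode.} If the hub holds an item of $X_{Rn}$, that item can advance to bidder $n$. So assume that he holds none.

Suppose that some clock bidder $W$ certifies $g$ items. Then his bundle lies in a declared set that includes a code $Y(W,H)$. If the hub holds an item of this code, that item can advance to $W$. Otherwise the hub's bundle, which is not light, calls $(W,H)$. It has been queried, so the child exists. The hub's bundle lies in the set declared by the child's first step, and the keys of that step can advance to the hub.

Finally, suppose that neither clock bidder certifies $g$ items. Then their chosen sets include no code, and in some clock neither certifies anything. Lemma \ref{lem:clock}(b) applies to that clock and gives a blocking set.
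\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Run the algorithm against the adversary for at most $2^{L/2}$ queries. If it stops, query the $n$ bundles of the allocation that its bids produce. Then increment the release times once more and fix the valuations by \eqref{eq:val}. By Lemmas \ref{lem:cost}, \ref{lem:random}, and \ref{lem:consistent}, for some outcome of the random choices these are monotone submodular valuations that agree with all answers. Item values are at most $\Gamma2^m=2^{O(mL)}$.

Suppose that the algorithm stopped. If one of its bundles is inadmissible, then its welfare is below that of the given allocation by Lemma \ref{lem:cost}. Otherwise its allocation has a blocking set by Lemma \ref{lem:blocked}, and its bids are not an equilibrium by Proposition \ref{prop:char}. A correct algorithm therefore asks more than $2^{L/2}$ queries on this instance.
\end{proof}

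\section{Concluding Remarks and Outlook}

For submodular bidders it is easy to find an equilibrium, and it is easy to find a good allocation. We have shown that no deterministic algorithm with polynomially many value queries turns the latter into the former without losing welfare.

Our adversary adapts to the queries, so the proof does not cover randomized algorithms. It also does not cover demand queries, or the weaker notion of no overbidding that constrains only the bundle a bidder wins. Finally, the welfare loss that it forces is a tiny fraction of the total. It remains open whether an exact equilibrium with a $1-1/e$ fraction of the optimal welfare can be found in polynomial time, rather than in the time given by Main Result 1.

\appendix

\section{Proof of Lemma \ref{lem:random}}\label{app:random}

There are at most $2^L$ episodes and at most $2^L$ queries. For (R1)--(R3), we bound each probability conditionally on everything that happened before the draw in question.

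\paragraph{Property (R1)}
The key set $X$ is a uniformly random $\kappa$-subset of a stock with at least $\theta/2$ items. For a fixed $E$ as in (R1),
\[
\Pr\big[|E\cap X|\ge\rho\big]\le\Big(\frac{6n\Delta\kappa}{\theta}\Big)^{\rho}\le2^{-3Ln}.
\]
There are at most $2^{2L}$ key sets, and $O(2^{2Ln})$ choices of $E$ for each of them.

\paragraph{Property (R2)}
A batch is a uniformly random $z$-subset of at least $\theta$ items. Each set named in (R2) contains at most $\Delta$ of these items. So it shares $b$ items with the batch with probability at most $(z\Delta/\theta)^b\le2^{-3L}$. There are $O(2^{2L})$ pairs to consider.

\paragraph{Property (R3) and the Number of Episodes}
At the end of an episode, each code stock has exactly $\theta$ items. A fixed set calls a newly drawn report with probability at most
\[
\Big(\frac{3n\Delta}{\theta}\Big)^{g/4}\le\pi:=(2d)^{-6g}.
\]
Two codes of the same episode also coincide with probability at most $\pi$. An episode has at most $2(d+1)^{2g-1}\le(2d)^{2g}$ reports, so there are at most $N=2^L(2d)^{2g}$ reports in total. Hence (R3) fails with probability at most $(N^2+2^LN)\pi=o(1)$.

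A fixed set calls $m$ or more reports with probability at most $(N\pi)^m\le4^{-m}$. So with probability at least $1-2^{-m}$, no subset of $M$ does. In that case at most $1+m(2^{L/2}+n)<2^L$ episodes are created, and the adversary does not give up.

\paragraph{Property (R4)}
Fix a query and a clock, and let $\tau$ be the clock's release time before the increment made for this query. The query is independent of the delays of the flips that are due after $\tau$.

Fix a flip and condition on its time $t>\tau+3$. Let $\tau'$ be the integer in $(t-\frac32,t-\frac12]$, so that $\tau'>\tau$. There are $10L$ switches of level $L$ that are due at $\tau'$. Apart from the switch of the fixed flip, each of them has made this flip by time $t$ with probability between $1/4$ and $3/4$, independently of the others.

Let $s$ be the number of the fixed flip. A subset of $x_s$ or $y_s$ that is not sparse meets all but at most two switches. So if the query's part in the clock is not sparse, it can lie in one of these frames only if at least $10L-3$ of the switches above are in prescribed positions. This has probability at most $2(3/4)^{10L-3}=O(2^{-4L})$. There are $2^{3L}\,\mathrm{poly}(L)$ choices of a query, a clock, and a flip, so (R4) also fails with probability $o(1)$. \qed

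\end{document}
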